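\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that $L^p[0,1]$ is computably categorical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Clanin, McNicholl, and Stull: for computable $p \geq 1$, all computable presentations of nonzero non-atomic $L^p$ spaces are computably isometrically isomorphic to the standard presentation of $L^p[0,1]$. We obtain the isomorphism as a limit of linear maps on dyadic step functions, each found by exhaustive search. No disintegrations are needed.
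\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

It has been known since the work of Fr\"ohlich and Shepherdson on fields that what can be computed in a structure may depend on how the structure is presented \cite{FS}. The structures for which this never happens, because their computable presentations are all computably isomorphic, are called \emph{computably categorical}. For Banach spaces, the isomorphisms are taken to be surjective linear isometries. Pour-El and Richards showed that separable Hilbert spaces are computably categorical and that $\ell^1$ is not \cite{PR}, and McNicholl showed that $\ell^p$ is not for any computable $p \neq 2$ \cite{McN}. Clanin, McNicholl, and Stull then settled the non-atomic case \cite[Theorem 1.1]{CMS}.

\begin{theorem}\label{thm:main}
Suppose $p \geq 1$ is a computable real, and suppose the measure space $\Omega$ is nonzero, non-atomic, and separable. Then, for each computable presentation $L^p(\Omega)^\#$, there is a linear isometry of the standard presentation of $L^p[0,1]$ onto $L^p(\Omega)^\#$ that is computable and has a computable inverse.
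\end{theorem}

Composing one such map with the inverse of another gives the following.

\begin{corollary}
For $p$ and $\Omega$ as above, $L^p(\Omega)$ is computably categorical.
\end{corollary}

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. The proof in \cite{CMS}, which is the only earlier one we know, first builds a tree of vectors in $L^p(\Omega)$ called a disintegration. It then copies the tree into $L^p[0,1]$ and lifts the isomorphism of trees to the spaces. We instead approximate the isometry itself on finer and finer dyadic step functions. Apart from textbook material, the only result we quote without proof is Sierpi\'nski's theorem on the values of a non-atomic measure. In particular, we do not assume Carath\'eodory's classical theorem that $L^p(\Omega)$ is isometric to $L^p[0,1]$.

Section \ref{sec:background} covers preliminaries and prior work. Section \ref{sec:overview} states the two classical facts on which the proof rests, and Section \ref{sec:classical} proves them. The algorithm is in Section \ref{sec:computable}. Section \ref{sec:comparison} compares the two proofs, and Section \ref{sec:conclusion} records what else the argument yields.

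\section{Background and preliminaries}\label{sec:background}

\subsection{Classical world}

The scalars may be real or complex. Throughout, $1 \leq p < \infty$, and $\Omega = (X, \mathcal{M}, \mu)$ is \emph{nonzero} (some set has finite positive measure) and \emph{non-atomic} (each set of positive measure has a subset of smaller positive measure). Separability serves only to ensure that $L^p(\Omega)$ has a presentation. The \emph{support} of $f$ is $\supp(f) = \{t : f(t) \neq 0\}$, and we disregard null sets. An \emph{isometry} is a norm-preserving linear map, not necessarily onto.

Let $\D_n$ be the set of the $2^n$ dyadic subintervals of $[0,1]$ of length $2^{-n}$. Let $E_n \subseteq L^p[0,1]$ be the span of the unit vectors $e_I = 2^{n/p}\chi_I$, $I \in \D_n$. The spaces $E_n$ increase and have dense union. Since $\norm{\sum_I a_I e_I}^p = \sum_I |a_I|^p$, every linear $S : E_n \to L^p(\Omega)$ satisfies
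\begin{equation}\label{eq:op}
\norm{S} \leq \sum_{I \in \D_n} \norm{Se_I},
\end{equation}
and $S$ is an isometry if the $Se_I$ are disjointly supported unit vectors.

Sierpi\'nski's theorem says that if $\nu$ is a finite non-atomic measure and $0 < r < \nu(A)$, then $A$ has a subset of measure $r$ \cite{Sie}. We use it in the following standard form.

\begin{lemma}\label{lm:uniform}
Let $u \in L^p(\Omega)$ and $d\nu = |u|^p\,d\mu$. If $B \in \mathcal{M}$ and $K$ is a closed interval of length $\nu(B) > 0$, then some measurable $\tau : B \to K$ carries $\nu|_B$ to Lebesgue measure on $K$.
\end{lemma}

\begin{proof}
If $\nu(A) > 0$, then $A \cap \{|u| > \delta\}$ has finite positive $\mu$-measure for some $\delta > 0$. It therefore splits into two sets of positive $\mu$-measure, and both have positive $\nu$-measure. So $\nu$ is non-atomic. Now halve $B$ with respect to $\nu$, halve each half, and so on. The halves in which a point lies give a sequence of binary digits that are fair and independent under $\nu/\nu(B)$. The real with these digits is uniformly distributed on $[0,1]$; rescale it to $K$.
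\end{proof}

When $p \neq 2$, overlap of supports can be bounded using norms alone. Set
\[
\sigma(f,g) = \frac{\norm{f+g}^p + \norm{f-g}^p - 2\norm{f}^p - 2\norm{g}^p}{2^{1+p/2} - 4}.
\]
The next lemma is McNicholl's sharpening \cite{McN} of an inequality of Lamperti \cite{Lam}. We include a proof.

\begin{lemma}\label{lm:sigma}
If $p \neq 2$ and $f,g \in L^p(\Omega)$, then $\int \min\{|f|,|g|\}^p\,d\mu \leq \sigma(f,g)$.
\end{lemma}

\begin{proof}
Let $z,w$ be scalars with $a = |z|^2 \geq b = |w|^2$. The mean of $|z+w|^2$ and $|z-w|^2$ is $a+b$. If $p > 2$, then $\varphi(x) = x^{p/2}$ is convex, so $\varphi(x+b) - \varphi(x)$ is nondecreasing in $x$, and
\[
\frac{|z+w|^p + |z-w|^p}{2} \geq \varphi(a+b) \geq \varphi(a) + \varphi(2b) - \varphi(b) = |z|^p + (2^{p/2}-1)|w|^p.
\]
If $p < 2$, then $\varphi$ is concave and both inequalities reverse. In either case, subtract $|z|^p + |w|^p$ and divide by $2^{p/2} - 2$, which has the sign of $p-2$. This gives the pointwise form of the lemma, and we integrate.
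\end{proof}

\begin{definition}\label{def:defect}
Let $S : E_n \to L^p(\Omega)$ be linear, and write $f_I = Se_I$ for $I \in \D_n$. If $p \neq 2$, the \emph{defect} of $S$ is
\[
\rho(S) = \sum_I \Big( \big|\norm{f_I} - 1\big| + 2\eta_I \Big), \qquad \text{where } \eta_I^p = \sum_{J \neq I} \sigma(f_I,f_J).
\]
If $p = 2$, it is $\rho(S) = \sum_{I,J} |\langle f_I, f_J\rangle - \delta_{IJ}|$.
\end{definition}

The defect is continuous in $S$. It vanishes on isometries, since these preserve norms and $\sigma$ (or inner products), and $\sigma(e_I,e_J) = 0$ for distinct $I,J \in \D_n$. In particular, by Lemma \ref{lm:sigma}, if $p \neq 2$ and $U : E_n \to L^p(\Omega)$ is an isometry, then the $Ue_I$ are disjointly supported.

\subsection{Computable world}\label{subsec:computable}

A \emph{presentation} of a Banach space is a sequence of \emph{distinguished vectors} with dense linear span. Their linear combinations over $\Q$ (or $\Q(i)$) are the \emph{rational vectors}. The presentation is \emph{computable} if the norms of the rational vectors are uniformly computable reals. The distinguished vectors of the \emph{standard presentation} of $L^p[0,1]$ are the characteristic functions of the dyadic intervals. A bounded linear map $T$ is \emph{computable} if from a rational vector $h$ and $k \in \N$ one can compute a rational vector within $2^{-k}$ of $Th$. For bounded linear maps this agrees with the usual definition by rational balls.

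Suppose $p$ is computable, and fix a computable presentation of $L^p(\Omega)$. Call a linear map $S : E_n \to L^p(\Omega)$ \emph{rational} if $S\chi_I$ is a rational vector for each $I \in \D_n$. Rational maps are finitely described, are dense among the linear maps on $E_n$, and restrict to rational maps on $E_m$ for $m \leq n$. Both $\rho(S)$ and $\norm{S}$ can be computed from a rational $S$. For $\rho(S)$, this is clear from the definition (use polarization when $p = 2$). For $\norm{S}$, evaluate $S$ on a fine finite net of the unit sphere of $E_n$; inequality \eqref{eq:op} bounds the error.

\subsection{Prior work}

Several ingredients of our proof have precedents. The use of $\sigma$ to bound the distance to a disjointly supported family comes from \cite{McN} and \cite{CMS}. That almost isometric copies of $\ell^p_n$ in $L^p$ lie near isometric ones goes back, in much stronger forms, to Dor \cite{Dor} and Schechtman \cite{Sch}. Ferenczi, Lopez-Abad, Mbombo, and Todorcevic use this to identify $L^p[0,1]$ as the Fra\"iss\'e limit of the spaces $\ell^p_n$ \cite{FLMT}. Theorems \ref{thm:correct} and \ref{thm:extend} below are elementary statements of this kind, and the change of density used for the latter is classical. For $1 < p < 2$, Xie and Zhao recently found a computable stability modulus for arbitrary finite-dimensional subspaces, which they use to construct presentations \cite{XZ}.

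Building an isometry by summably small corrections is also a familiar method; see Kubi\'s and Solecki on the Gurarij space \cite{KS}. Its closest effective relatives are in operator algebras. They are the computable weak stability of Fox, Goldbring, and Hart \cite{FGH} and the proof by Eagle, Goldbring, McNicholl, and Miller that UHF algebras are computably categorical \cite{EGMM}. Our contribution is to show that this method, applied to the fixed spaces $E_n$, proves Theorem \ref{thm:main} directly.

\section{Overview of the proof of Theorem \ref{thm:main}}\label{sec:overview}

We need two facts, neither of which involves computability. The first says that a map of small defect can be corrected to an isometry.

\begin{theorem}\label{thm:correct}
If $S : E_n \to L^p(\Omega)$ is linear and $\rho(S) < 1$, then there is an isometry $U : E_n \to L^p(\Omega)$ so that $\norm{S - U} \leq \rho(S)$.
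\end{theorem}

The second says that an isometry can be perturbed and extended so that it nearly reaches any given vector.

\begin{theorem}\label{thm:extend}
Suppose $U : E_n \to L^p(\Omega)$ is an isometry, $v \in L^p(\Omega)$, and $\epsilon > 0$. Then, there exist $m > n$, an isometry $V : E_m \to L^p(\Omega)$, and $h \in E_m$ so that $\norm{V|_{E_n} - U} < \epsilon$ and $\norm{Vh - v} < \epsilon$.
\end{theorem}

The algorithm never computes $U$ or $V$. It searches through rational maps, and these two theorems guarantee that each search halts.

\section{Classical world}\label{sec:classical}

\subsection{Correcting approximate isometries}

\begin{proof}[Proof of Theorem \ref{thm:correct}]
Suppose $p \neq 2$, and use the notation of Definition \ref{def:defect}. Let $g_I$ equal $f_I$ at the points where $|f_I| > |f_J|$ for all $J \neq I$, and $0$ elsewhere. The $g_I$ are disjointly supported. Wherever $g_I \neq f_I$, we have $|f_I| = \min\{|f_I|,|f_J|\}$ for some $J \neq I$. So $\norm{f_I - g_I} \leq \eta_I$ by Lemma \ref{lm:sigma}, and hence
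\[
\big|\norm{g_I} - 1\big| \leq \big|\norm{f_I} - 1\big| + \eta_I \leq \rho(S) < 1.
\]
Thus $g_I \neq 0$, and $Ue_I = g_I/\norm{g_I}$ defines an isometry. Finally,
\[
\norm{f_I - Ue_I} \leq \eta_I + \big|\norm{g_I} - 1\big| \leq \big|\norm{f_I} - 1\big| + 2\eta_I,
\]
so $\norm{S-U} \leq \rho(S)$ by \eqref{eq:op}.

Suppose $p = 2$, and let $P = (S^*S)^{1/2}$. The matrix of $P^2$ has entries $\langle f_J,f_I\rangle$, so $\norm{P^2 - 1} \leq \rho(S) < 1$. Thus $P$ is invertible, $U = SP^{-1}$ is an isometry, and $\norm{S - U} = \norm{P - 1} \leq \norm{P^2 - 1} \leq \rho(S)$.
\end{proof}

\subsection{Extending isometries}

\begin{proof}[Proof of Theorem \ref{thm:extend}]
Suppose $p \neq 2$, so that the $Ue_I$ have disjoint supports. Let $w$ be the part of $v$ outside these supports. For one $I$, replace $Ue_I$ by $(Ue_I + \delta w)/\norm{Ue_I + \delta w}$. If $\delta > 0$ is small, this defines an isometry $U'$ with $\norm{U' - U} < \epsilon$, and $v$ vanishes off the support of $u = U'\chi_{[0,1]}$.

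Let $d\nu = |u|^p\,d\mu$. The sets $A_I = \supp(U'\chi_I)$, $I \in \D_n$, partition $\supp(u)$, and $\nu(A_I) = 2^{-n}$. Since $v/u \in L^p(\nu)$, there is a simple function $s$ with $\norm{su - v} < \epsilon$. Partition each $A_I$ into finitely many non-null sets $B$ on which $s$ is constant, and cut $I$ into corresponding intervals of lengths $\nu(B)$. Map each $B$ to its interval by Lemma \ref{lm:uniform}. Together these maps form a $\tau : \supp(u) \to [0,1]$ that carries $\nu$ to Lebesgue measure. Therefore
\[
Wg = (g \circ \tau)\,u
\]
is an isometry of $L^p[0,1]$ into $L^p(\Omega)$. It extends $U'$, because $W\chi_I = \chi_{A_I}u = U'\chi_I$. Its range contains $su$, because $s = g \circ \tau$ for a step function $g$. By density, $\norm{Wh - v} < \epsilon$ for some $m > n$ and $h \in E_m$. Take $V = W|_{E_m}$.

Suppose $p = 2$. As $\Omega$ is nonzero and non-atomic, $L^2(\Omega)$ is infinite-dimensional. So $\ran(U)$ and $v$ lie in a subspace of dimension $2^{n+1}$. By completing orthonormal bases, extend $U$ to an isometry $V$ of $E_{n+1}$ onto this subspace.
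\end{proof}

\section{Computable world}\label{sec:computable}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v_0, v_1, \ldots$ effectively list the distinguished vectors of $L^p(\Omega)^\#$, each infinitely often. We compute integers $0 = n_0 < n_1 < \cdots$, rational maps $S_k : E_{n_k} \to L^p(\Omega)$, and rational vectors $h_k \in E_{n_{k+1}}$ so that for all $k$:
\begin{enumerate}
\item[(a)] $\rho(S_k) < 2^{-k}$;
\item[(b)] $\big\|S_{k+1}|_{E_{n_k}} - S_k\big\| < 2^{-k}$;
\item[(c)] $\norm{S_{k+1}h_k - v_k} < 2^{-k}$.
\end{enumerate}
These are strict inequalities between uniformly computable reals. So at each stage an exhaustive search finds rational data satisfying them, provided such data exist. The inequalities also persist under small perturbations, so it suffices that they have a solution, rational or not.

For $S_0$, any isometry of the one-dimensional space $E_0$ into $L^p(\Omega)$ is a solution. Given $S_k$, Theorem \ref{thm:correct} and (a) provide an isometry $U$ with $\norm{S_k - U} < 2^{-k}$. Apply Theorem \ref{thm:extend} to $U$ and $v_k$ with $\epsilon = 2^{-k} - \norm{S_k - U}$. The resulting $m,V,h$ satisfy the requirements on $n_{k+1}, S_{k+1}, h_k$, since $\rho(V) = 0$. Thus every search halts.

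By (b), $Th = \lim_j S_jh$ exists for each $h \in E_{n_k}$, and
\begin{equation}\label{eq:limit}
\norm{Th - S_kh} \leq 2^{1-k}\norm{h}.
\end{equation}
By (a) and Theorem \ref{thm:correct}, for $h \in E_{n_k}$ we also have
\begin{equation}\label{eq:near}
\big|\norm{S_kh} - \norm{h}\big| \leq 2^{-k}\norm{h}.
\end{equation}
Hence $T$ is an isometry on $\bigcup_n E_n$, and it extends to an isometry of $L^p[0,1]$ into $L^p(\Omega)$. By \eqref{eq:limit}, $T$ is computable.

By \eqref{eq:near} and (c), $\norm{h_k} \leq 2\norm{S_{k+1}h_k} \leq 2\norm{v_k} + 2$. So, by \eqref{eq:limit} and (c),
\[
\norm{Th_k - v_k} \leq 2^{-k}\big(2\norm{v_k} + 3\big).
\]
Each distinguished vector is $v_k$ for infinitely many $k$, and so belongs to the closed subspace $\ran(T)$. Thus $T$ is onto. To compute $T^{-1}$ on a rational vector $v$ to within $2^{-k}$, search for a rational $h$ with $\norm{Th - v} < 2^{-k}$.
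\end{proof}

\section{A comparison with the original argument}\label{sec:comparison}

In \cite{CMS}, the shape of the disintegration and the norms of its vectors emerge during the construction. That proof must therefore extend finite semilattices of vectors, correct approximate maps at all levels of a tree at once, and verify that the resulting span is dense. It must then build a matching tree of intervals, prove a second density theorem for it, and lift the isomorphism of trees.

Here the partition of $[0,1]$ is fixed in advance, and the pieces of $L^p(\Omega)$ are cut to fit it. A stage consists only of the images of the finest intervals, so correcting it amounts to keeping the largest function at each point. Linearity takes care of the coarser intervals, and the limit is already the required map. The price is that non-atomicity enters at every stage, through Theorem \ref{thm:extend}. So our argument does not produce the disintegrations of spaces with atoms that \cite{CMS} constructs and \cite{BM} uses.

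\section{Conclusion}\label{sec:conclusion}

The algorithm consults the presentation only to approximate norms of rational vectors. Thus, for each computable $p$, a single oracle machine computes $T$ and $T^{-1}$ from such approximations, whether or not the presentation is computable. This recovers the relative computable categoricity stated for these spaces in \cite[Section 7]{CMS}. If effectiveness is ignored, the same construction proves Carath\'eodory's theorem for every real $p \geq 1$.

\end{document}
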